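\documentclass[12pt,leqno,oneside,letterpaper]{amsart}
\usepackage[text={6.5truein,9truein},left=1truein,top=1truein]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\numberwithin{equation}{para}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\chibar{\bar\chi}
\newcommand\calx{{\mathcal X}}
\newcommand\tC{\widetilde C}
\newcommand\tZ{\widetilde Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\ADS}{ADS}

\begin{document}

\title[Singular surfaces and incompressible submanifolds]{Singular surfaces, mod $p$ homology, and incompressible submanifolds}
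\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed simple $3$-manifold. We show that if $H_1(M;\Z_p)$ has rank at least $4n-2$, then every finitely generated, non-cyclic, freely indecomposable subgroup of $\pi_1(M)$ whose mod $p$ first homology has rank at most $n$ is carried by a proper submanifold bounded by incompressible surfaces of genus at most $n$. The bound $4n-2$ is optimal for every $n\ge2$ and every prime $p$. We also show that if $\pi_1(M)$ contains a genus-$g$ surface group and $H_1(M;\Z_2)$ has rank at least $2\lfloor g/2\rfloor+3$, then $M$ contains an incompressible surface of genus at most $g$. This bound is optimal for every odd $g$ and for $g=2$.
\end{abstract}

\maketitle

\section{Introduction and general conventions}

Dehn's lemma replaces a singular disk by an embedded one, and it also says where the embedded disk lies. Agol, Culler and Shalen \cite[Theorem 8.13]{acs} found a counterpart for closed surfaces. They showed that a closed simple $3$-manifold $M$ (see \ref{simple}) whose fundamental group contains a genus-$g$ surface group must contain an embedded incompressible surface of genus at most $g$, provided that $H_1(M;\Z_2)$ has rank at least $4g-1$. Their theorem raises two questions. Where does the embedded surface lie in relation to the singular one? And how much homology is really needed?

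The first question was taken up by Guzman and Shalen \cite[Theorem C]{gs}, for an arbitrary finitely generated, non-cyclic, freely indecomposable subgroup $A$ of $\pi_1(M)$. Suppose that $H_1(A;\Z_2)$ has rank $n$ and that $H_1(M;\Z_2)$ has rank at least $3n^2-4n+4$. They show that $A$ is then carried by a submanifold $Z$ with non-empty incompressible boundary, such that $\chi(Z)\ge1-n$ and $H_1(Z;\Z_2)$ has rank at most $3n^2-4n+1$. Our main result, Theorem \ref{enclosing}, replaces these two quadratic bounds by $4n-2$ and $4n-3$, and allows $\Z_p$ coefficients for any prime $p$. Theorem \ref{first example} shows that the hypothesis $4n-2$ cannot be weakened for any $n\ge2$ or any $p$. For singular surfaces we obtain the following strengthening of the conclusion of \cite{acs}, under a hypothesis that is still linear in the genus: if $H_1(M;\Z_p)$ has rank at least $8g-5$, then the \emph{given} $\pi_1$-injective genus-$g$ surface can be homotoped into a proper submanifold with incompressible boundary (Corollary \ref{surface case}).

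As for the second question, Culler and Shalen \cite{cs} lowered the bound $4g-1$ to $\max(3g-1,6)$, and gave examples showing that rank $4$ is not enough when $g=2$. Theorem \ref{existence} lowers it to $g+2$ when $g$ is odd and to $g+3$ when $g$ is even. Theorem \ref{second example} shows that rank $g+1$ is never enough. Thus the optimal bound is determined for all odd $g$ and for $g=2$.

Our results stop short in three respects. For even $g\ge4$ we do not know whether the optimal bound in Theorem \ref{existence} is $g+2$ or $g+3$. We do not claim that $8g-5$ is optimal in Corollary \ref{surface case}, as the subgroups in Theorem \ref{first example} are not surface groups. Finally, the volume estimates of \cite{acs} and \cite{cs} are not treated here.

The proof of Theorem \ref{enclosing} does not use a tower of coverings. Set $k=-\chi(A)$. We enlarge $A$ by adjoining elements $t$ such that the current subgroup $B$ meets $tBt^{-1}$ non-trivially. As long as the index remains infinite, this never increases $-\chi(B)$. Whenever one or two such elements make $-\chi(B)$ decrease, we adjoin them. The cost is at most two generators for each unit of Euler characteristic.

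When no decrease is possible, we map a least area compact core $C$ for $B$ into $M$. We show that it can overlap itself only along curves of $\partial C$ that are simple and disjoint up to homotopy. There are at most $-3\chi(B)$ such curves, and each of them costs one generator. Hence $3k$ generators suffice in all, and $n+3k\le4n-3$.

The distinction between overlaps of zero and of negative Euler characteristic is already central in \cite{gs}, where it is applied to one two-sheeted covering at a time. The new points are the analysis of triple overlaps in Proposition \ref{triple}, and the postponement of all annular overlaps to the last step. The inequality with which that analysis begins, Proposition \ref{inequality}, is a finite-dimensional version of a known argument about $\ell^2$-cocycles; see Peterson and Thom \cite{pt}.

The proof of Theorem \ref{existence} does use the tower of \cite{acs}, with two changes. To bring a surface down from a two-sheeted covering, we compare all the ways of cutting and pasting its image along the double curves. We orient each resulting surface toward its ``heavy'' side, in the manner of the tangles of Robertson and Seymour \cite{rs}. This works as soon as the rank is at least $g+2$. To keep the rank from falling on the way up, we choose each covering so that its rank is odd. The parity formula involved is of the kind familiar from the theory of the semi-characteristic \cite{lmp}.

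Sections \ref{linked section} and \ref{core section} supply the algebra and the geometry for Theorem \ref{enclosing}, which is proved in Section \ref{enclosing section}. Sections \ref{descent section} and \ref{tower section} prove Theorem \ref{existence} and are independent of the three before them. The examples are in Section \ref{example section}. We close the introduction with some conventions.

\begin{para}\label{simple}
All $3$-manifolds are orientable. A closed orientable surface in a $3$-manifold is \emph{incompressible} if each component is $\pi_1$-injective and has positive genus. We speak of the genus of a surface only when it is connected. Following \cite{acs}, a compact connected $3$-manifold is \emph{simple} if it is irreducible and boundary-irreducible, its fundamental group contains no $\Z\times\Z$, and it is not closed with finite fundamental group. By Perelman's geometrization theorem, a closed simple manifold $M$ is hyperbolic. We write $M=\HH^3/G$ and identify $G$ with $\pi_1(M)$.
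\end{para}

\begin{para}
For a space or a group $X$ we set $\chibar(X)=-\chi(X)$ and $\rk_pX=\dim H_1(X;\Z_p)$. We call a group \emph{indecomposable} if it is finitely generated, is neither trivial nor cyclic, and is not a free product of two non-trivial subgroups. A connected submanifold $Z\subset M$ \emph{carries} a subgroup of $G$ if the subgroup is conjugate into the image of $\pi_1(Z)$.
\end{para}

\begin{para}\label{cores}
Let $B\le G$ be indecomposable and of infinite index. By Scott's theorem \cite{scott}, $\HH^3/B$ has an irreducible compact core. The boundary of the core is non-empty and incompressible, and its components have genus at least $2$. Hence
$$1\le\chibar(B)\le\rk_pB-1$$
for every prime $p$. By Thurston's hyperbolization theorem \cite{morgan}, $B$ is isomorphic to a convex cocompact Kleinian group of infinite covolume.
\end{para}

\begin{para}\label{infinite index}
We shall use the following form, given in \cite[Proposition B]{gs}, of a result of Shalen and Wagreich \cite{sw}. If $B\le G$ is finitely generated and $\rk_pM\ge\max(3,\rk_pB+2)$, then $B$ has infinite index in $G$.
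\end{para}

\section{Linked actions of Kleinian groups}\label{linked section}

\begin{para}\label{kleinian facts}
In this section $\Gamma$ denotes a non-trivial, torsion-free, convex cocompact Kleinian group of infinite covolume. Every finitely generated subgroup $B\ne1$ of $\Gamma$ is convex cocompact \cite[Proposition 7.1]{morgan}. It satisfies $\chibar(B)\ge0$, with equality only if $B$ is cyclic. By the work of Agol and Wise, it is also an intersection of finite-index subgroups of $\Gamma$; see \cite[\S9]{agol}.

Lift $\Gamma$ to ${\rm SL}_2(\C)$ \cite{culler}, and let $V=\C^2$ be the resulting self-dual $\Gamma$-module. The non-trivial elements of $\Gamma$ are loxodromic, so none of them has $1$ as an eigenvalue. Suppose that $B$ is non-elementary, and let $\overline N$ be the manifold compactification of $\HH^3/B$. A theorem of Menal-Ferrer and Porti \cite[Theorem 0.1]{mp} gives $H^2(\overline N;V)\cong H^2(\partial\overline N;V)$. The latter group is zero, since each component of $\partial\overline N$ carries a loxodromic element. Therefore
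\begin{equation}\label{dimension}
H_0(B;V)=H_2(B;V)=0\qquad\text{and}\qquad\dim H_1(B;V)=2\chibar(B).
\end{equation}
These formulas also hold when $B$ is infinite cyclic.
\end{para}

\begin{definition}
Let $\Gamma$ act on a set $\calx$ with finitely many orbits, and with all stabilizers $\Gamma_x$ finitely generated and non-trivial. Join $x$ and $y$ by an edge if $\Gamma_x\cap\Gamma_y\ne1$. We say that $\calx$ is \emph{linked} if the resulting graph is connected. The \emph{weight} of $\calx$ is $w(\calx)=\sum_x\chibar(\Gamma_x)$, where $x$ runs over representatives of the orbits. A linked set is \emph{tight} if $w(\calx)=\chibar(\Gamma)$.
\end{definition}

\begin{para}\label{finite index}
Suppose that $\Gamma$ is generated by a finitely generated subgroup $B\neq1$ and by elements $t$ with $B\cap tBt^{-1}\ne1$. Then $\Gamma/B$ is linked and has weight $\chibar(B)$.

Restricting an action to a subgroup of finite index $d$ does not change the graph, because $\Gamma$ is torsion-free. It multiplies both $w(\calx)$ and $\chibar(\Gamma)$ by $d$. So linked sets remain linked and tight sets remain tight. Moreover, any finitely many distinct points of $\calx$ lie in distinct orbits of some finite-index subgroup. Indeed, if $gx\ne x$, we may choose a finite-index subgroup that contains $\Gamma_x$ but not $g$.
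\end{para}

\begin{proposition}\label{inequality}
If $\calx$ is linked, then the natural map $\bigoplus_xH_1(\Gamma_x;V)\to H_1(\Gamma;V)$ is surjective, where $x$ runs over representatives of the orbits. Hence $\chibar(\Gamma)\le w(\calx)$, and if $\calx$ is tight then this map is an isomorphism.
\end{proposition}

\begin{proof}
By duality it suffices to show that a class in $H^1(\Gamma;V)$ is zero if it vanishes on every $\Gamma_x$. Such a class is represented by an affine action of $\Gamma$ on $V$ in which every $\Gamma_x$ fixes a point $v_x$. Each non-trivial element of $\Gamma$ has exactly one fixed point. Hence $v_x$ is unique, $v_{gx}=gv_x$, and $v_x=v_y$ whenever $x$ and $y$ are joined by an edge. So all the $v_x$ coincide, and $\Gamma$ has a fixed point. The remaining assertions follow from \eqref{dimension}.
\end{proof}

\begin{proposition}\label{double}
If $\calx$ is tight and $x\ne y$, then $\Gamma_x\cap\Gamma_y$ is cyclic (possibly trivial).
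\end{proposition}

\begin{proof}
Let $K_x$ be a smooth, strictly convex, $\Gamma_x$-invariant closed neighborhood of the convex hull of the limit set of $\Gamma_x$, with $K_x/\Gamma_x$ compact. Define $K_y$ in the same way. We are free to replace $\Gamma$ by a subgroup of finite index. By \ref{kleinian facts} and \ref{finite index}, we may therefore assume that $x$ and $y$ lie in distinct orbits, and that $C_x=K_x/\Gamma_x$ and $C_y=K_y/\Gamma_y$ each embed in $N=\HH^3/\Gamma$. After a small perturbation their boundaries are transverse. Set $U=C_x\cup C_y$.

We claim that $H_2(U;V)=0$. The preimage $\widetilde U\subset\HH^3$ of $U$ is a locally finite union of convex sets, no three of which meet. It therefore has the homotopy type of a graph, and $H_2(\widetilde U;\Z)=0$. Hence no component of $\overline{\HH^3-\widetilde U}$ is compact. So every compact component $R$ of $\overline{N-U}$ carries a non-trivial element of $\Gamma$, and
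$$H_3(R,\partial R;V)\cong H^0(R;V)=0.$$
The non-compact components contribute nothing to $H_3(N,U;V)$, so this group vanishes. Thus $H_2(U;V)$ injects into $H_2(N;V)=0$, as claimed.

By the Mayer--Vietoris sequence, $H_1(C_x\cap C_y;V)$ now injects into the kernel of
$$H_1(C_x;V)\oplus H_1(C_y;V)\longrightarrow H_1(N;V).$$
This kernel is zero by Proposition \ref{inequality}. If $J=\Gamma_x\cap\Gamma_y$ is non-trivial, then $K_x\cap K_y$ is a non-empty convex set, and $(K_x\cap K_y)/J$ is a component of the compact set $C_x\cap C_y$. Hence $J$ is finitely generated and $H_1(J;V)=0$. By \eqref{dimension} we have $\chibar(J)=0$, so $J$ is cyclic.
\end{proof}

\begin{proposition}\label{triple}
Suppose that $\calx$ is tight, that $x,y,z\in\calx$ are distinct, and that $\Gamma_x\cap\Gamma_y\ne1$. Then any non-trivial elements $a_1\in\Gamma_z\cap\Gamma_x$ and $a_2\in\Gamma_z\cap\Gamma_y$ have a common non-trivial power.
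\end{proposition}

\begin{proof}
After passing to a subgroup of finite index and replacing the $a_i$ by powers, we may assume that $x$, $y$ and $z$ lie in distinct orbits. Set $D=\langle\Gamma_x,\Gamma_y\rangle$. The $D$-set $Dx\sqcup Dy$ is linked, so Proposition \ref{inequality} gives $\chibar(D)\le\chibar(\Gamma_x)+\chibar(\Gamma_y)$.

Form a $\Gamma$-set $\calx'$ from $\calx$ by replacing the two orbits $\Gamma x$ and $\Gamma y$ by the single orbit $\Gamma/D$. It is an equivariant quotient of $\calx$, and is therefore linked. Thus
$$\chibar(\Gamma)\le w(\calx')\le w(\calx)=\chibar(\Gamma),$$
and $\calx'$ is tight. By Proposition \ref{double}, the group $D\cap\Gamma_z$ is cyclic. It contains $a_1$ and $a_2$.
\end{proof}

The last result of this section applies to arbitrary groups.

\begin{lemma}\label{stays indecomposable}
Let $\Delta$ be a finitely generated group. Suppose that it is generated by an indecomposable subgroup $B$ and by elements $t$ with $B\cap tBt^{-1}\ne1$. Then $\Delta$ is indecomposable.
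\end{lemma}

\begin{proof}
Suppose that $\Delta$ acts on a tree with trivial edge stabilizers. Then $B$ fixes a vertex $v$. A non-trivial element of $B\cap tBt^{-1}$ fixes both $v$ and $tv$, so $tv=v$. Hence $\Delta$ fixes $v$.
\end{proof}

\section{Least area cores}\label{core section}

Throughout this section $M=\HH^3/G$ is a closed simple $3$-manifold, and $B\le G$ is indecomposable and of infinite index.

\begin{para}\label{walls}
Each boundary component of a compact core of $\HH^3/B$ is homotopic to a least area immersion. (Minimize area in $M$ \cite{sy}, and lift.) By the theorems of Freedman, Hass and Scott \cite[Theorems 5.1 and 6.2]{fhs}, each of these immersions is an embedding or double covers an embedded one-sided surface, and any two of them have disjoint or identical images. Double coverings and identical images occur only if the core is an $I$-bundle over a closed surface, and homotopic incompressible embeddings are isotopic \cite{waldhausen}.

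We thus obtain a compact connected set $C\subset\HH^3/B$ whose inclusion is a homotopy equivalence. It is either a compact core bounded by these least area surfaces or, in the $I$-bundle case, possibly a single embedded surface. Let $\tC\subset\HH^3$ be its preimage.

We call the components of the frontier of $\tC$ \emph{walls}. For a wall $P$, let $B_P$ be the group of elements of $B$ that preserve $P$ and each of its sides. The surfaces $P/B_P$ are closed and orientable. If $P$ runs over representatives of the $B$-orbits of walls, then
\begin{equation}\label{wall count}
\sum_P\chibar(P/B_P)\le2\chibar(B).
\end{equation}

The walls and their $G$-translates are properly embedded area-minimizing planes. Two distinct such planes meet, if at all, in a locally finite graph with no cycles and no vertices of valence $0$ or $1$; see \cite[\S\S1, 5 and 6]{fhs}. Every component of this graph is therefore unbounded. Since minimal surfaces in $\HH^3$ are real analytic, the unions and intersections considered below are polyhedra.
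\end{para}

\begin{para}\label{cocompact}
We shall use the following elementary fact. Suppose that a group acts properly discontinuously on a locally compact space, and that subgroups $B_1$ and $B_2$ act cocompactly on closed subsets $K_1$ and $K_2$. Then $B_1\cap B_2$ acts cocompactly on $K_1\cap K_2$. If $K_1\cap K_2$ is a polyhedron, it follows that each of its non-compact components has infinite stabilizer in $B_1\cap B_2$.
\end{para}

\begin{lemma}\label{unbounded}
Let $t\in G$ and let $P$ be a wall. Then every component of $P\cap t\tC$, and every component of $\tC\cap t\tC$, is unbounded. In particular, if $\tC\cap t\tC\ne\emptyset$ then $B\cap tBt^{-1}\ne1$.
\end{lemma}

\begin{proof}
A component of $P\cap t\tC$ that misses the frontier of $t\tC$ is open and closed in $P$, and so equals $P$. A component that meets $tP'$, for some wall $P'$, contains a whole component of $P\cap tP'$. In either case it is unbounded. A component of $\tC\cap t\tC$ has a frontier point, which lies on a wall or on the $t$-translate of a wall. So the second assertion follows from the first, applied to $t$ or to $t^{-1}$. The last assertion follows from \ref{cocompact}.
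\end{proof}

\begin{definition}\label{star}
We set $T=\{t\in G-B:\tC\cap t\tC\ne\emptyset\}$ and $B^*=\langle B,T\rangle$.
\end{definition}

\begin{proposition}\label{realize}
There is a compact connected submanifold $Z\subset M$, with incompressible and possibly empty boundary, such that $\pi_1(Z)$ maps isomorphically onto $B^*$. Furthermore, $\chibar(Z)\le\chibar(B)$.
\end{proposition}

\begin{proof}
Let $X$ be the image of $C$ in $M$. The component of $G\tC$ containing $\tC$ has stabilizer $B^*$. Hence $B^*$ is the image of $\pi_1(X)$ in $G$.

Consider the compact connected $3$-submanifolds $Z\subset M$ which contain $X$ in their interior and for which $\pi_1(X)\to\pi_1(Z)$ is surjective. A regular neighborhood of $X$ is one. Choose $Z$ to minimize $\sum(1+\genus(S)^2)$, where $S$ runs over the components of $\partial Z$. As in the proof of \cite[Proposition 5.8]{acs}, minimality prevents us from enlarging $Z$ by a ball, or by a $2$-handle attached along an essential curve. Thus $Z$ is irreducible, and $\partial Z$ has no compressing disk outside $Z$.

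We claim that $\pi_1(Z)$ is indecomposable. Let $\widehat Z$ be the universal cover of $Z$. It covers the component $\tZ\supset\tC$ of the preimage of $Z$ in $\HH^3$. The simply connected set $\tC$ lifts to a set $\widehat C\subset\widehat Z$, whose stabilizer $\widehat B\le\pi_1(Z)$ maps isomorphically onto $B$. Since $\pi_1(X)$ surjects onto $\pi_1(Z)$, the translates of $\widehat C$ have connected union. So $\pi_1(Z)$ is generated by $\widehat B$ and the elements $\tau$ with $\widehat C\cap\tau\widehat C\ne\emptyset$.

Let $\tau$ be such an element, with image $t\in G$. Then $\widehat C\cap\tau\widehat C$ projects homeomorphically onto a union of components of $\tC\cap t\tC$. By Lemma \ref{unbounded} it is non-compact, and by \ref{cocompact} we have $\widehat B\cap\tau\widehat B\tau^{-1}\ne1$. The claim now follows from Lemma \ref{stays indecomposable}.

Consequently $\partial Z$ has no sphere components and no compressing disk inside $Z$. So it is incompressible in $M$, and $\pi_1(Z)$ injects into $G$ with image $B^*$. If $Z=M$ then $\chibar(Z)=0$. Otherwise $B^*$ is indecomposable and of infinite index, and by \ref{cores} we may apply Proposition \ref{inequality} to the linked set $B^*/B$. This gives $\chibar(Z)=\chibar(B^*)\le\chibar(B)$.
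\end{proof}

\section{Enclosing a subgroup}\label{enclosing section}

We continue to write $M=\HH^3/G$ for a closed simple $3$-manifold.

\begin{definition}
An indecomposable subgroup $B\le G$ of infinite index is \emph{stable} if the following holds. Whenever $t_1,t_2\in G$ satisfy $B\cap t_iBt_i^{-1}\ne1$ for $i=1,2$, the subgroup $\langle B,t_1,t_2\rangle$ has infinite index in $G$ and has the same Euler characteristic as $B$.
\end{definition}

\begin{lemma}\label{count}
If $B$ is stable, then $B^*$ is generated by $B$ and at most $3\chibar(B)$ further elements.
\end{lemma}

\begin{proof}
For $t\in T$ set $B_t=B\cap tBt^{-1}$. This group is non-trivial by Lemma \ref{unbounded}. If $t_1,t_2\in T$, then $\Gamma=\langle B,t_1,t_2\rangle$ has infinite index and is indecomposable by Lemma \ref{stays indecomposable}. By \ref{cores} the results of Section \ref{linked section} apply to $\Gamma$, and stability says that $\Gamma/B$ is tight. In particular, Proposition \ref{double} shows that each $B_t$ is infinite cyclic.

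\smallskip
\emph{Step 1: the overlaps determine geodesics in the walls.} Let $t\in T$. Some wall $P$ meets $t\tC$. For otherwise $t\tC\subset\tC$, and by \ref{cocompact} the cyclic group $B_t$ would have finite index in $tBt^{-1}$. By Lemma \ref{unbounded} and \ref{cocompact}, some component of $P\cap t\tC$ is invariant under a non-trivial element $a\in B_P\cap B_t$.

Give the surfaces $P/B_P$ auxiliary hyperbolic metrics, one for each $B$-orbit of walls. By a \emph{track} in $P$ we shall mean the axis in $P$ of an element $a$ arising as above from some $t\in T$. The set of tracks in $P$ is $B_P$-invariant.

\smallskip
\emph{Step 2: tracks do not cross.} Suppose that two tracks in $P$ cross, and that they arise from $(t_1,a_1)$ and $(t_2,a_2)$. Then $a_1$ and $a_2$ have no common non-trivial power. The set $P\cap t_i\tC$ contains a bi-infinite $a_i$-invariant path, which stays within bounded distance of the axis of $a_i$. These two paths must meet. Hence $t_1\tC\cap t_2\tC\ne\emptyset$, and Lemma \ref{unbounded} gives $t_1Bt_1^{-1}\cap t_2Bt_2^{-1}\ne1$.

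If $t_1B=t_2B$, then $a_1$ and $a_2$ both lie in the cyclic group $B_{t_1}$, which is impossible. Otherwise $x=t_1B$, $y=t_2B$ and $z=B$ are distinct points of the tight set $\langle B,t_1,t_2\rangle/B$, and we contradict Proposition \ref{triple}.

The tracks therefore project to disjoint simple closed geodesics on the surfaces $P/B_P$. A closed orientable hyperbolic surface $F$ contains at most $\frac32\chibar(F)$ such geodesics. By \eqref{wall count} there are at most $3\chibar(B)$ of them in all.

\smallskip
\emph{Step 3: each geodesic costs one generator.} Every non-trivial element of $B^*$ lies in a unique maximal cyclic subgroup of $B^*$, and this subgroup is its own normalizer in $B^*$. For $t\in T$, let $E(t)$ be the maximal cyclic subgroup containing $B_t$. Then $t^{-1}\in T$ and $E(t)=tE(t^{-1})t^{-1}$. By Steps 1 and 2, the groups $E(t)$ fall into $m\le3\chibar(B)$ classes under conjugation by $B$. Let $E_1,\dots,E_m$ be representatives.

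For each $j$, let $i(j)$ be the least index such that $E_{i(j)}$ is conjugate to $E_j$ in $B^*$. If $i(j)=j$, let $u_j$ generate $E_j$. If $i(j)<j$, let $u_j\in B^*$ conjugate $E_j$ to $E_{i(j)}$. Set $B'=\langle B,u_1,\dots,u_m\rangle\le B^*$. Then $B'$ contains every $E(t)$, and any two of these groups that are conjugate in $B^*$ are conjugate in $B'$.

Given $t\in T$, we may therefore choose $u\in B'$ with $uE(t^{-1})u^{-1}=E(t)$. Then $u^{-1}t$ normalizes $E(t^{-1})$, and so lies in $E(t^{-1})\le B'$. Hence $t\in B'$, and $B'=B^*$.
\end{proof}

The next proposition involves no homology.

\begin{proposition}\label{dichotomy}
Let $A\le G$ be indecomposable and of infinite index, and set $k=\chibar(A)$. Then at least one of the following holds.
\begin{enumerate}[(1)]
\item Some finite-index subgroup of $G$ is generated by $A$ and at most $2k$ further elements.
\item There is a compact connected submanifold $Z\subset M$, with incompressible and possibly empty boundary, such that $\chibar(Z)\le k$ and $\pi_1(Z)\le G$ is generated by $A$ and at most $3k$ further elements.
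\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (1) fails. Consider the indecomposable subgroups $B$ of infinite index that are generated by $A$ and at most $2(k-\chibar(B))$ further elements. The group $A$ is one of them. Choose one for which $b=\chibar(B)$ is least. Then $1\le b\le k$.

We claim that $B$ is stable. Suppose that $B\cap t_iBt_i^{-1}\ne1$ for $i=1,2$. The group $\Gamma=\langle B,t_1,t_2\rangle$ is generated by $A$ and at most $2(k-b)+2\le2k$ further elements, so it has infinite index. It is indecomposable by Lemma \ref{stays indecomposable}, and $\chibar(\Gamma)\le b$ by Proposition \ref{inequality}. If this inequality were strict, we would have $2(k-b)+2\le2(k-\chibar(\Gamma))$, contrary to the choice of $B$. This proves the claim.

By Lemma \ref{count}, the group $B^*$ is generated by $A$ and at most $2(k-b)+3b\le3k$ further elements. Proposition \ref{realize} now gives (2).
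\end{proof}

We come to the main theorem.

\begin{theorem}\label{enclosing}
Let $p$ be a prime, let $n\ge2$, and let $M$ be a closed simple $3$-manifold with $\rk_pM\ge4n-2$. Let $A$ be an indecomposable subgroup of $\pi_1(M)$ with $\rk_pA\le n$. Then $A$ is carried by a compact connected submanifold $Z\subset M$ such that
\begin{enumerate}[(1)]
\item $\partial Z$ is non-empty and incompressible in $M$;
\item $\chibar(Z)\le n-1$, so that each component of $\partial Z$ has genus at most $n$; and
\item $\rk_pZ\le4n-3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{infinite index}, $A$ has infinite index. By \ref{cores}, $k=\chibar(A)$ satisfies $1\le k\le n-1$. Hence
\begin{equation}\label{enough}
\rk_pM\ge\rk_pA+3k+1.
\end{equation}
A subgroup $B$ generated by $A$ and $2k$ further elements has $\rk_pB\le\rk_pA+2k\le\rk_pM-2$. By \ref{infinite index} it has infinite index. So alternative (2) of Proposition \ref{dichotomy} holds. The resulting submanifold satisfies $\chibar(Z)\le k$ and
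$$\rk_pZ\le\rk_pA+3k<\rk_pM.$$
In particular $Z\ne M$, so $\partial Z\ne\emptyset$. Finally, $\rk_pA+3k\le4n-3$.
\end{proof}

\begin{corollary}\label{surface case}
Let $p$ be a prime, let $g\ge2$, and let $M$ be a closed simple $3$-manifold with $\rk_pM\ge8g-5$. Then every $\pi_1$-injective map of a closed orientable genus-$g$ surface to $M$ is homotopic into a compact connected submanifold $Z$ with non-empty incompressible boundary, such that $\chibar(Z)\le2g-2$ and $\rk_pZ\le8g-6$.
\end{corollary}

\begin{proof}
The image $A$ of the surface group has infinite index, with $\rk_pA=2g$ and $k=2g-2$. Thus \eqref{enough} holds, and the preceding argument applies. Since $M$ is aspherical, a map whose image group is carried by the $\pi_1$-injective submanifold $Z$ is homotopic into $Z$.
\end{proof}

\section{Descent through a two-sheeted covering}\label{descent section}

In this section and the next, homology and cohomology have $\Z_2$ coefficients.

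\begin{para}
Let $M$ be a closed simple $3$-manifold and set $r=\rk_2M$. For a compact $3$-submanifold $Y\subset M$, write $Y^c=\overline{M-Y}$. Let $\rho(Y)$ and $\beta(Y)$ denote the ranks of the inclusion homomorphisms $H_1(Y)\to H_1(M)$ and $H_2(Y)\to H_2(M)$. The exact sequence of $(M,Y)$ and duality give
\begin{equation}\label{duality}
\rho(Y)+\beta(Y^c)=r.
\end{equation}
Suppose that $\partial Y$ is connected. Then so is $Y^c$, and hence $H_2(Y)\to H_2(M)$ is injective. Computing $\chi(Y)$ in two ways, we find
\begin{equation}\label{half}
\rho(Y)\le\rk_2Y=\genus(\partial Y)+\beta(Y).
\end{equation}

We call $Y$ \emph{heavy} if either $\beta(Y)>0$, or the fundamental group of some component of $Y$ contains a closed orientable surface group of positive genus which injects into $\pi_1(M)$. Otherwise $Y$ is \emph{light}. A submanifold containing a heavy one is heavy.
\end{para}

\begin{lemma}\label{sides}
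Suppose that $M$ contains no incompressible surface of genus at most $h$, and that $r>h$. Then every closed connected orientable surface $S\subset M$ of genus at most $h$ separates $M$, and exactly one of its two sides is heavy.
\end{lemma}

\begin{proof}
A non-separating surface can be compressed until it yields a non-separating sphere or a non-separating incompressible surface. So $S$ separates. If $Y$ is one of its sides, then \eqref{duality} and \eqref{half} give $\beta(Y)+\beta(Y^c)\ge r-h>0$. So at least one side is heavy.

Suppose that both sides are heavy, and take $S$ of least genus with this property. It is not a sphere, because a ball is light. So it has a compressing disk, say in $Y$. Cutting $Y$ along the disk does not change $H_2$, and it splits $\pi_1(Y)$ as a free product, in which any surface subgroup is conjugate into the group of one of the resulting components. So one of these components is heavy. Since surfaces of genus at most $h$ separate, its boundary is connected. This boundary has smaller genus than $S$, and its other side contains $Y^c$. This contradicts the choice of $S$.
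\end{proof}

\begin{para}\label{sink}
Under the hypotheses of Lemma \ref{sides}, let $S$ be a disjoint union of closed orientable surfaces of genus at most $h$. The graph dual to $S$ is a tree. Orient each edge toward the heavy side of the corresponding surface. The heavy side of one component cannot lie in the light side of another, so no two edges point away from each other. Hence exactly one of the regions into which $S$ cuts $M$ lies on the heavy side of every component of $S$. We denote this region by $R(S)$. Each component of $R(S)^c$ is light.
\end{para}

\begin{proposition}\label{descent}
Let $M$ be a closed simple $3$-manifold, and suppose that a two-sheeted covering of $M$ contains an incompressible surface $F$ of genus $h$. If $\rk_2M\ge h+2$, then $M$ contains an incompressible surface of genus at most $h$.
\end{proposition}

\begin{proof}
Suppose not, so that Lemma \ref{sides} and \ref{sink} apply. By \cite[Lemma 4.1]{acs}, we may assume that $F$ meets its image under the deck transformation transversally, in homotopically non-trivial curves. The image $X$ of $F$ in $M$ is then an immersed surface whose only singularities are disjoint double curves. Since $M$ is orientable and $F$ is two-sided, a neighborhood in $X$ of each double curve is the product of a cross with a circle.

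At each double curve we may therefore cut and paste in either of two ways. We call an embedded surface obtained by making such a choice at every double curve a \emph{resolution} of $X$. A resolution $S$ has $\chibar(S)=2h-2$, and it is assembled along circles from pieces of non-positive Euler characteristic. So any union $S_0$ of its components has $\chibar(S_0)\le2h-2$.

The resolution compatible with an orientation of $F$ is orientable, and its components separate by Lemma \ref{sides}. Hence $X$ represents $0$ in $H_2(M)$. We may therefore color the components of $M-X$ black and white, so that the color changes across $X$. At a double curve, opposite quadrants have the same color. A resolution joins either the two black quadrants or the two white ones. Thus each resolution $S$ divides $M$ into black and white regions. In particular $S$ is orientable, and the region $R(S)$ is defined and has a color.

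We claim that this color is the same for all resolutions. It suffices to compare two resolutions $S$ and $S'$ which differ at only one double curve $c$. Say that the black quadrants at $c$ are separated in $S$ and joined in $S'$. Resolve all the other double curves, and let $E$ be a regular neighborhood of the component of the resulting set which contains $c$. After isotopy we may write
$$S=S_0\sqcup S_1,\qquad S'=S_0'\sqcup S_1,\qquad\partial E=S_0\sqcup S_0'.$$
The surface $S_0$ has $m$ components, where $m$ is $1$ or $2$, and $E$ deformation retracts onto the union of $S_0$ with an annulus. Among the regions into which $S_0\cup S_0'\cup S_1$ cuts $M$, only $E$ receives different colors from $S$ and from $S'$.

The region $R(S_0\cup S_0'\cup S_1)$ is contained in both $R(S)$ and $R(S')$. If the latter two have different colors, it must therefore be $E$. Then every component of $E^c$ is light. Let $Y_1,\dots,Y_m$ be the components of $E^c$ bounded by the components of $S_0$, and set $Y=E\cup Y_1\cup\dots\cup Y_m$. Since $Y^c$ is a disjoint union of light submanifolds, \eqref{duality} gives $\rho(Y)=r$. On the other hand, attaching the annulus to $Y_1\cup\dots\cup Y_m$ adds at most $2-m$ generators to first homology. By \eqref{half},
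$$r=\rho(Y)\le\sum_{i=1}^m\genus(\partial Y_i)+2-m=\tfrac12\chibar(S_0)+2\le h+1.$$
This contradicts the hypothesis, and the claim follows.

By symmetry we may suppose that $R(S)$ is always black. Let $S$ be the resolution that separates the black quadrants at every double curve. Push it slightly into the black components of $M-X$. Then the connected set $X$ misses $R(S)$, so it lies in a light submanifold. This is impossible, because $F\to X\subset M$ is $\pi_1$-injective.
\end{proof}

\section{Towers of odd rank}\label{tower section}

\begin{lemma}\label{parity}
Let $N$ be a closed connected $3$-manifold, and let $W\subset H^1(N)$ be a subspace of dimension at least $2$. Then some non-zero $\xi\in W$ defines a two-sheeted covering $\widetilde N$ such that $\rk_2\widetilde N$ is odd and $\rk_2\widetilde N\ge\rk_2N-1$.
\end{lemma}

\begin{proof}
Since $N$ is orientable, $x^2y+xy^2={\rm Sq}^1(xy)=0$ for all $x,y\in H^1(N)$. It follows that $x\mapsto x^3$ is linear. So there is a non-zero $\xi\in W$ with $\xi^3=0$.

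Consider the symmetric bilinear form $b(y,z)=\langle\xi yz,[N]\rangle$ on $H^1(N)$. It satisfies $b(z,z)=b(\xi,z)$ for all $z$. Write it as an orthogonal sum of a zero form, alternating planes, and one-dimensional non-zero forms. Then $\xi$ has zero component in each plane and non-zero component in each one-dimensional summand. So the rank $s$ of $b$ is congruent mod $2$ to $b(\xi,\xi)=0$.

Set $r=\rk_2N$. The Gysin sequence of the covering gives
$$\rk_2\widetilde N=(r-1)+\dim\ker\big(\xi\cup{}\cdot:H^1(N)\to H^2(N)\big)=(r-1)+(r-s).$$
This is odd and at least $r-1$.
\end{proof}

\begin{para}\label{quoted}
We quote the following from \cite{acs}. Let $N$ be simple, let $K$ be a closed orientable surface of genus $g\ge2$, and let $f$ be a $\pi_1$-injective PL map from $K$ to the interior of $N$. Its absolute degree of singularity $\ADS(f)$ is a non-negative integer which depends only on the surjection $K\to f(K)$.
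\begin{enumerate}[(a)]
\item After a homotopy that does not increase $\ADS(f)$, the set $f(K)$ lies in the interior of a compact, connected, irreducible submanifold $N_0$ with incompressible boundary, and $\pi_1(f(K))\to\pi_1(N_0)$ is surjective \cite[Proposition 5.8]{acs}.
\item If $\pi_1(f(K))\to\pi_1(N)$ is surjective, then any lift of $f$ to a connected two-sheeted covering of $N$ has smaller $\ADS$ than $f$ \cite[Proposition 5.4]{acs}.
\item If $N$ contains no incompressible surface of genus at most $g$, then $f_*H_1(K)$ has dimension at most $g$. If in addition $\partial N\ne\emptyset$, then $f_*H_1(K)\ne H_1(N)$ \cite[Proposition 7.5]{acs}. (This rests on a theorem of Gabai.)
\item If $\partial N\ne\emptyset$, and a two-sheeted covering of $N$ contains an incompressible surface of genus $h$, then $N$ contains one of genus at most $h$ \cite[Proposition 4.4]{acs}.
\end{enumerate}
The manifold $N_0$ in (a) is simple, and so is any connected finite covering of $N$.
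\end{para}

\begin{theorem}\label{existence}
Let $g\ge2$, and let $M$ be a closed simple $3$-manifold whose fundamental group contains a genus-$g$ surface group. If $\rk_2M\ge2\lfloor g/2\rfloor+3$, then $M$ contains an incompressible surface of genus at most $g$.
\end{theorem}

\begin{proof}
The number $r_0=2\lfloor g/2\rfloor+3$ is odd and is at least $g+2$. Call a simple manifold $N$ \emph{suitable} if $\partial N\ne\emptyset$ or $\rk_2N\ge r_0$. Suppose that the theorem fails. Then there is a suitable $N$ which contains no incompressible surface of genus at most $g$, but which admits a map $f:K\to N$ as in \ref{quoted}. Choose $N$ and $f$ with $\ADS(f)$ least.

The submanifold $N_0$ of \ref{quoted}(a) either equals $N$ or has non-empty boundary, so it is suitable. It is also $\pi_1$-injective in $N$. We may thus assume that $\pi_1(f(K))\to\pi_1(N)$ is surjective.

Let $W$ be the kernel of $f^*:H^1(N)\to H^1(K)$. If $\partial N\ne\emptyset$, then $W\ne0$ by \ref{quoted}(c), and we let $\widetilde N$ be the covering defined by any non-zero element of $W$. If $N$ is closed, then $\dim W\ge r_0-g\ge2$, and we take $\widetilde N$ from Lemma \ref{parity}. In this case $\rk_2\widetilde N$ is odd and at least $r_0-1$, so it is at least $r_0$. In both cases $\widetilde N$ is suitable and $f$ lifts to $\widetilde N$.

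By \ref{quoted}(b) and minimality, $\widetilde N$ contains an incompressible surface of genus at most $g$. Then so does $N$, by \ref{quoted}(d) if it has boundary and by Proposition \ref{descent} if it is closed. This is a contradiction.
\end{proof}

\section{Examples}\label{example section}

Both families of examples are Dehn fillings of manifolds built from handlebodies. The construction combines Hempel's gluings of large distance \cite{hempel} with the tubed surfaces of Cooper and Long \cite{cl}.

\begin{para}\label{remote}
Fix a prime $p$. Let $S$ be a closed orientable surface of genus $n\ge2$. Let $\gamma$ be a union of disjoint, pairwise non-parallel, essential curves $\gamma_i\subset S$ whose complementary components are planar. There is a handlebody $Y$ with $\partial Y=S$ such that:
\begin{enumerate}[(i)]
\item the kernel of $H_1(S;\Z_p)\to H_1(Y;\Z_p)$ is spanned by the $\gamma_i$;
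\item every meridian of $Y$ meets $\gamma$ in at least three points; and
\item if $F\subset Y$ is a connected, orientable, properly embedded, $\pi_1$-injective surface with $\chibar(F)\le2n-2$, and if $\partial F$ is non-empty and consists of essential curves disjoint from $\gamma$, then $F$ is boundary-parallel.
\end{enumerate}

To see this, begin with a handlebody in which all the $\gamma_i$ bound disks, and let $\mathcal D$ be its set of meridians. There is a pseudo-Anosov map $\phi$ of $S$ such that the distance from $\mathcal D$ to $\phi^j\mathcal D$ in the curve complex tends to infinity with $j$ \cite{hempel,as}. Take $j$ large, and such that $\phi^j$ acts trivially on $H_1(S;\Z_p)$. Let $Y$ be the handlebody whose set of meridians is $\phi^j\mathcal D$. Then (i) and (ii) hold. If a surface $F$ as in (iii) is not boundary-parallel, successive boundary compressions show that the distance from $\partial F$ to a meridian is bounded in terms of $\chi(F)$; see \cite{hartshorn} and \cite[Proposition 2.5]{scharlemann}. So (iii) also holds when $j$ is large.

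By a \emph{face} of $Y$ we mean a component of the complement in $S$ of an open regular neighborhood of $\gamma$.
\end{para}

\begin{para}\label{pieces}
Let $N$ be a connected orientable manifold obtained from finitely many copies of $Y$ by identifying faces in pairs. We call the copies of $Y$ \emph{pieces}, and the images of the faces \emph{pages}. The boundary of $N$ is a union of tori.

The interior of $N$ is hyperbolic of finite volume. Indeed, (ii) shows that the pages are $\pi_1$-injective and that $N$ is irreducible. An incompressible torus meeting the pages minimally is cut by them into annuli. By (iii), each of these is parallel to a neighborhood of some $\gamma_i$, so the torus is boundary-parallel. If $N$ were Seifert fibered, the pages would be horizontal and the pieces would be $I$-bundles, contrary to (ii). So Thurston's theorem applies \cite{morgan}.
\end{para}

\begin{lemma}\label{no compression}
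Let $E\subset N$ be a union of pieces, and let $\mathcal P$ be the union of the pages that have pieces of $E$ on both sides. If every component of $E\cap\partial N$ meets $\mathcal P$, then $\partial E$ is $\pi_1$-injective in $E$.
\end{lemma}

\begin{proof}
Otherwise, choose a compressing disk $D$ meeting $\mathcal P$ transversally in as few components as possible. These components are arcs. Let $D_0$ be an outermost subdisk, or $D$ itself if $D\cap\mathcal P=\emptyset$. Then $D_0$ lies in a single piece $Y$. By hypothesis, each component of $\partial E$ cut along $\partial\mathcal P$ contains at most one page. Hence $\partial D_0$ is isotopic in $\partial Y$ to a curve meeting $\gamma$ at most twice. By \ref{remote}(ii) it bounds a disk in $\partial Y$. If $D_0=D$, this shows that $\partial D$ is inessential in $\partial E$. If $D_0\ne D$, it allows us to reduce $D\cap\mathcal P$ by an isotopy.
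\end{proof}

\begin{para}\label{filling}
Suppose that $P\subset N$ is a union of pages with exactly one boundary curve on each torus of $\partial N$. Given $a>0$, let $M$ be obtained by filling each torus along a slope that meets $\partial P$ exactly $a$ times. Denote the filling solid tori by $J_i$ and their cores by $y_i$. The lengths of the slopes tend to infinity with $a$. So by Thurston's Dehn filling theorem $M$ is hyperbolic, and hence simple, when $a$ is large.

If $d$ divides $a$, the class in $H^1(N;\Z_d)$ dual to $P$ extends over $M$ and takes each $y_i$ to a generator. It defines a $d$-fold cyclic covering $M_d\to M$. The preimage of $N$ in $M_d$ is made of $d$ copies of $N$ cut along $P$, so it is again as in \ref{pieces}. The preimage of $J_i$ is a single solid torus $\widehat J_i$ with core $y_i^d$, and the lifts of $\partial P$ wrap $a/d$ times around this core.
\end{para}

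\begin{theorem}\label{first example}
For every prime $p$ and every $n\ge2$, there are a closed simple $3$-manifold $M$ with $\rk_pM=4n-3$ and an indecomposable subgroup $A\le\pi_1(M)$ with $\rk_pA=n$, such that $A$ is not carried by any compact connected submanifold with non-empty incompressible boundary.
\end{theorem}

\begin{proof}
Let $\gamma=\gamma_1\cup\dots\cup\gamma_{3n-3}$ be a pants decomposition of $S$ whose dual graph is bipartite. For example, take a cycle of length $2n-2$ with alternate edges doubled. Choose $Y$ as in \ref{remote}. Let $N=Y\cup Y'$ be the double of $Y$ along its faces, and let $P$ be the union of the pages in one class of the bipartition. Apply \ref{filling} with $a=pq$, where $q$ is large and prime to $p$.

Set $W=Y\cup\bigcup_iJ_i$. With suitable orientations,
$$\pi_1(W)=\langle\,\pi_1(Y),\,y_1,\dots,y_{3n-3}\mid y_i^{pq}=\gamma_i\,\rangle .$$
By \ref{remote}(i) we have $\rk_pW=n+(3n-3)$. The manifold $M$ is the union of $W$ and the handlebody $Y'$ along their common boundary. So $\pi_1(Y)$ and the $y_i$ generate $G=\pi_1(M)$. The kernel of $H_1(\partial Y';\Z_p)\to H_1(Y';\Z_p)$ is spanned by curves parallel to the $\gamma_i$, and these vanish in $H_1(W;\Z_p)$. Hence $\rk_pM=4n-3$.

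In the covering $M_p$, let $C$ be the union of one lift of $Y$ with all the solid tori $\widehat J_i$. Writing $x_i=y_i^p$, we have
$$\pi_1(C)=\langle\,\pi_1(Y),\,x_1,\dots,x_{3n-3}\mid x_i^{q}=\gamma_i\,\rangle ,$$
and so $\rk_pC=n$. The annuli along which the $\widehat J_i$ meet $Y$ are $\pi_1$-injective. A meridian of $\widehat J_i$ crosses such an annulus at least $q\ge2$ times, and a meridian of $Y$ crosses these annuli at least three times. An outermost arc argument therefore shows that the annuli are boundary-incompressible and that $C$ is boundary-irreducible.

The closure of $M_p-C$ is a union of $2p-1$ pieces to which Lemma \ref{no compression} applies. So $\partial C$ is incompressible in $M_p$. Thus $A=\pi_1(C)$ is an indecomposable subgroup of $G$, and $C$ is a compact core of $\HH^3/A$.

We claim that $x_i$ preserves no boundary plane of the universal cover $\tC$ of $C$. Let $\widetilde J$ be the $x_i$-invariant lift of $\widehat J_i$. The element $x_i$ cyclically permutes the $q$ components of $\tC-\widetilde J$, and also the $q$ strips in which $\widetilde J$ meets $\partial\tC$. Since the annuli are boundary-incompressible, no boundary plane contains two of these strips. So each boundary plane either contains exactly one strip or lies in one component of $\tC-\widetilde J$. In neither case is it $x_i$-invariant.

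Now suppose that $A$ is carried by a submanifold $Z$ with non-empty incompressible boundary. Let $\tZ$ be an $A$-invariant component of its preimage in $\HH^3$. Suppose that $y_i\tZ\ne\tZ$ for some $i$. Since $x_i$ preserves both $\tZ$ and $y_i\tZ$, it preserves the boundary plane of $\tZ$ that separates them. So $x_i$ is represented by a loop in $\partial\tZ/A$.

Choose a compact core $C'$ in the interior of $\tZ/A$. The loop lies outside $C'$. Since $\partial C'$ is incompressible and $C'$ carries $A$, van Kampen's theorem shows that $x_i$ is conjugate into the group of a component of $\partial C'$. But $C'$ is also a core of $\HH^3/A$. By the uniqueness of cores \cite{mms}, there is a homeomorphism from $C'$ to $C$ inducing the identity on $A$ up to conjugacy. This contradicts the claim.

So $\tZ$ is invariant under every $y_i$, as well as under $\pi_1(Y)\le A$, and therefore under $G$. Then $Z$ is an aspherical $3$-manifold with non-empty boundary and fundamental group $G$. This is impossible, as $H_3(G;\Z)\ne0$.
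\end{proof}

\begin{theorem}\label{second example}
For every $g\ge2$ there is a closed simple $3$-manifold $M$ with $\rk_2M=g+1$, such that $\pi_1(M)$ contains a genus-$g$ surface group but $M$ contains no incompressible surface of genus at most $g$.
\end{theorem}

\begin{proof}
Let $P$ be a sphere with $g+1$ holes. Let $S$ be its double, which has genus $g$, and set $\gamma=\partial P$. Choose $Y$ as in \ref{remote}, with $p=2$. Identify the two faces of $Y$ in the natural way, to obtain a manifold $N$ with a single page $P$ and with $g+1$ boundary tori. Apply \ref{filling} with $a$ large and even.

Let $W$ be the union of the $J_i$ with a product neighborhood $P\times I$ of $P$. Then $\overline{M-W}$ is a copy of $Y$, and
$$\pi_1(W)=\langle\,y_1,\dots,y_{g+1}\mid y_1^a\cdots y_{g+1}^a=1\,\rangle .$$
As in the preceding proof, \ref{remote}(i) gives $\rk_2M=\rk_2W=g+1$.

In the covering $M_a$ the pieces $Y_1,\dots,Y_a$ are arranged cyclically, and they meet each $\widehat J_i$ in longitudinal annuli. Lemma \ref{no compression} applies to $Y_1\cup Y_2$ and to $Y_3\cup\dots\cup Y_a$. So $\partial(Y_1\cup Y_2)$ is incompressible in $M_a$. It has genus $g$, and hence $\pi_1(M)$ contains a genus-$g$ surface group.

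Suppose that $F\subset M$ is an incompressible surface of genus at most $g$. Isotope it to meet the cores $y_i$ in as few points as possible, say in $m$ points. If $m>0$, then $F\cap N$ is an essential surface whose boundary curves have the filling slopes. Their total length on any one embedded cusp is at most $6\chibar(F\cap N)\le6(2g-2+m)$, by \cite[Theorem 5.1]{agol filling}. This is impossible when $a$ is large. So we may assume that $F\subset N$.

Next isotope $F$ to meet $P$ minimally. It cannot miss $P$, because $Y$ is a handlebody. By \ref{remote}(iii), each of the surfaces into which $P$ cuts $F$ is boundary-parallel in $Y$. Hence $F$ can be isotoped into $W$.

Finally, isotope $F$ in $W$ to meet the annuli $\partial P\times I$ minimally. Then $F\cap(P\times I)$ consists of horizontal copies of $P$, and each component of $F\cap J_i$ is an annulus parallel to $J_i\cap\partial W$. So the number of copies of $P$ is even and positive. As $\chibar(P)=g-1$, the genus bound forces this number to be $2$. Then $F$ is parallel to $\partial W$, which bounds a handlebody in $M$. This is a contradiction.
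\end{proof}

\end{document}
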